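# Reversible Fluxon Logic with a fully ballistic CNOT gate and exponentially small loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Reversible Fluxon Logic (RFL) a bit is the polarity of a fluxon moving in a long Josephson junction (LJJ). The CNOT gate of Osborn and Wustmann stops both fluxons in damped cells and relaunches them with a clock, at an efficiency of 65–69% per cell. Here we construct a CNOT that has no clock, resistor or power source. It consists of 15 junctions, a flux transformer and static phase offsets. Its main component is a junction bridge that transmits the target fluxon, with either polarity, as an exact radiationless solution of the circuit equations. The control fluxon selects the polarity while it travels between two taps on its own LJJ. We prove that, at fixed junction parameters, the energy loss decreases exponentially with a timing margin $T$, while the inputs may be mistimed by as much as $T$. The same holds for a Toffoli gate and for unpowered cascades of any depth. Small parameter errors and stray inductances add a loss that is at most quadratic in their size. All results are analytic and concern continuous, undamped LJJs.

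**Index terms:** ballistic logic, fluxons, reversible computing, sine-Gordon equation, superconducting circuits.

## I. Introduction

Reversible computation avoids the energy cost of erasing bits [1]. In its ballistic form, the moving bits also supply the energy that operates the gates [2]. RFL implements this idea with fluxons that scatter at circuit interfaces between LJJs, and its simulated elementary gates retain about 97% of the fluxon energy [3].

The CNOT has been more costly. Osborn and Wustmann [4] observed that a circuit without applied or stored flux is invariant under reversal of all polarities, whereas the CNOT is not. They therefore assembled a CNOT from two ballistic IDSN gates, three NOT gates and two Store-and-Launch (SNL) gates. The SNL gates contain resistors and consume a clock fluxon. They also synchronize the IDSN inputs, which must agree to within 0.09 Josephson periods.

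Later work relaxed the timing. Ballistic shift registers accept asynchronous inputs and reach a logical depth of two [5], after which a dc-powered booster restores the fluxon energy [6]. For universal asynchronous logic [7], the Sandia group has reported simulations of a controlled barrier and a rotary element [8]. These results rest on simulations at selected parameters. We know of no fluxon CNOT or universal gate whose loss has been shown to be reducible at will.

This article provides such gates and proves a bound on their loss (Table I).

**Table I.** Comparison of RFL gates. The rate $\kappa'$ is any number below $\kappa$, where $\kappa=0.75\,\omega_J$ at the usual fluxon speed $0.6c$. The constant $C$ does not depend on $T$.

| | Clocked CNOT [4] | Shift register [5] | This work |
|---|---|---|---|
| Operation | CNOT | swap with a stored bit | CNOT, Toffoli |
| Power | clock fluxon | none | none |
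| Efficiency | 65–69% per SNL | ≥ 86% within margins | $\ge 1-Ce^{-2\kappa'T}$ |
| Input timing | restored by the clock | order only | any delay up to $T$ |
| Unpowered depth | none | 2 | any |
| Evidence | simulation | simulation | proof |

The closest theoretical precedent is the integrable sine-Gordon defect [9], which transmits a kink or converts it to an antikink without radiation. Corrigan and Zambon [10] suggested XOR and Toffoli gates based on it. They assumed an unspecified feedback controller and left the physical realization of the defect open. Our bridge has a half-angle potential of the same form, but it needs none of the defect's time-derivative couplings, and its controller is part of the lossless circuit.

Several other ingredients are also known. The bridge has the topology of the Josephson ring modulator [11], and flux-tuned bridges serve as microwave switches [12]. A control fluxon that acts through an inductive coupling appears in [8], and $\pi$-junctions are established circuit elements [13]. Our stability proof adapts the localized energy–momentum method for separated solitons [14].

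Section II states the model and solves the 1-bit bridge exactly. Section III adds the control. Section IV gives the main theorem, on the CNOT and its cascades. The Appendix contains the stability estimate.

## II. Short summary of the circuit model

We measure length in Josephson penetration depths $\lambda_J$, time in inverse plasma frequencies $1/\omega_J$, and energy in the unit $E_0$ of [4]. The phase in an LJJ then obeys $\phi_{tt}-\phi_{xx}+\sin\phi=0$.

Fix a design velocity $v\in(0,1)$, and put $\gamma=(1-v^2)^{-1/2}$ and $\kappa=\gamma v$. A fluxon is the solution $\phi=\sigma K$, where

$$K=4\arctan e^{-y},\qquad y=\gamma\,(x-X(t)),\qquad X(t)=vt+\xi. \tag{1}$$

The polarities $\sigma=+1$ and $\sigma=-1$ represent the bits 0 and 1. We will use

$$\sin\tfrac K2=\operatorname{sech}y,\quad \cos\tfrac K2=\tanh y,\quad K_x=-2\gamma\operatorname{sech}y,\quad K_{tt}=\kappa^2\sin K. \tag{2}$$

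The fluxon has momentum $P=-\int\phi_t\phi_x\,dx=8\gamma v$ and energy $E_{\rm fl}(P)=\sqrt{64+P^2}=8\gamma$.

The LJJs are connected to lumped interfaces, whose port phases we collect in a vector $p$. Each entry of $p$ is a boundary value of $\phi$, a difference of two values of $\phi$, or a free common-mode phase. Interface junction $k$ has Josephson energy $E_k$, capacitance $M_k$, phase $\psi_k$ and branch current $I_k$. With $E$ and $M$ diagonal, the circuit equations are

$$\int(\phi_{tt}\zeta+\phi_x\zeta_x+\zeta\sin\phi)\,dx+(N^{T}I+\Gamma p)\cdot p[\zeta]=0, \tag{3}$$

$$M\ddot\psi+E\sin\psi=I,\qquad \psi+\Lambda I=Np+f. \tag{4}$$

Integrals run over all LJJ segments. Equation (3) holds for every variation $\zeta$ of the fields and common modes, and $p[\zeta]$ is the corresponding variation of $p$. The remaining symbols are as follows.

- $N$ contains the wiring and the transformer ratios.
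- $f$ contains static phase offsets, supplied by trapped flux or $\pi$-junctions. They deliver no power.
- $\Lambda$ is the matrix of stray and leakage inductances. It is either zero or positive definite.
- $\Gamma\ge0$ contains the inverse self-inductances of the transformer primaries.

The *nominal* circuit has $\Lambda=\Gamma=0$. In all cases the conserved energy is that of the LJJs plus

$$\mathcal E_I=\tfrac12\dot\psi^TM\dot\psi+\sum_kE_k(1-\cos\psi_k)+\tfrac12I^T\Lambda I+\tfrac12p^T\Gamma p. \tag{5}$$

After eliminating the algebraic variables and subtracting a kink background, the equations take the form $\ddot Y+\mathcal AY=g(t,Y)$. Here $\mathcal A\ge0$ is self-adjoint and $g$ is globally Lipschitz in $Y$. Such an equation has a unique global finite-energy solution, which depends continuously on the data [15]. The energy identities below are computed for regular solutions and extend by density.

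### A. Dynamics of the 1-bit bridge gate

Let the input LJJ end at $x_a$ and the output LJJ begin at $x_b=x_a+\ell$. The gap $\ell>0$ is a choice of coordinates that accounts for the gate delay. Put $a=\phi(x_a)$ and $b=\phi(x_b)$.

Connect each input electrode to each output electrode by a Josephson element, called an arm. The input electrodes have phases $z\pm a/2$ and the output electrodes have phases $\pm b/2$, where $z$ is the common mode. The two *straight* arms then carry the phases $z\pm u$ and the two *crossed* arms carry $z\pm w$, with

$$u=(a-b)/2,\qquad w=(a+b)/2 .$$

Give each straight arm the Josephson energy $(A+Bs)/2$ and each crossed arm $(A-Bs)/2$, where $|s|\le1$. The bridge potential is

$$\begin{aligned}V&=(A+Bs)(1-\cos z\cos u)+(A-Bs)(1-\cos z\cos w)\\&=2A-2\cos z\,\big[A\cos\tfrac a2\cos\tfrac b2+Bs\sin\tfrac a2\sin\tfrac b2\big].\end{aligned} \tag{6}$$

All four arms have the same capacitance. We also place a $\pi$-junction of energy $J_0$ across each of the two LJJ ends. The kinetic energy then has the form $\frac12m_0(\dot a^2+\dot b^2)+\frac12m_z\dot z^2$. The interface equations are $\rho_a=\rho_b=\rho_z=0$, where

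$$\begin{aligned}\rho_a&=m_0\ddot a-J_0\sin a+\partial_aV+\phi_x(x_a),\\ \rho_b&=m_0\ddot b-J_0\sin b+\partial_bV-\phi_x(x_b),\\ \rho_z&=m_z\ddot z+\partial_zV.\end{aligned} \tag{7}$$

We choose

$$A=2\gamma\coth\gamma\ell,\qquad B=\frac{2\gamma}{\sinh\gamma\ell},\qquad J_0=\kappa^2m_0. \tag{8}$$

**Proposition 1.** *Let $s=\pm1$. Then $\phi=\sigma K$ on the input LJJ, $\phi=s\sigma K$ on the output LJJ, and $z=0$ form an exact solution.*

*Proof.* The field equations hold, and $\rho_z=0$ because $V$ is even in $z$. By (2) and (8), the first two terms of $\rho_a$ cancel, as do those of $\rho_b$.

Let $y_a$ and $y_b=y_a+\gamma\ell$ be the values of $y$ at the two ends. The addition formula for $\sinh$ gives

$$A\sinh y_b-B\sinh y_a=2\gamma\cosh y_b,\qquad A\sinh y_a-B\sinh y_b=-2\gamma\cosh y_a .$$

Using (2) and $s^2=1$, we obtain

$$\partial_aV=\sigma\,\frac{A\sinh y_b-B\sinh y_a}{\cosh y_a\cosh y_b}=2\gamma\sigma\operatorname{sech}y_a=-\phi_x(x_a),$$

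$$\partial_bV=s\sigma\,\frac{A\sinh y_a-B\sinh y_b}{\cosh y_a\cosh y_b}=-2\gamma s\sigma\operatorname{sech}y_b=\phi_x(x_b).\qquad\square$$

The bridge is thus a perfect ID gate for $s=1$ and a perfect NOT gate for $s=-1$. Both operations have the same delay $\ell/v$, and both use finite critical currents and capacitances.

## III. The controlled bridge gate

The control LJJ is not interrupted. We take its inductance to lie in one electrode and tap that electrode at two points $x_1<x_2$. The port phase is

$$q=\phi(x_1)-\phi(x_2).$$

It is close to $2\pi\sigma_1$ while a control fluxon of polarity $\sigma_1$ is between the taps, and close to zero before and afterwards. Across this port we connect a $\pi$-junction of energy $J_1$ and the primary of a 4:1 flux transformer.

Each arm of the bridge is now a three-junction interferometer. If the arm phase is $\delta$, the central junction has energy $A/2$ and phase $\delta$. The outer junctions have energy $B/4$. Secondary windings and static offsets give them the phases

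$$\delta\pm(q/4-\pi/2)\ \ \text{(straight arms)},\qquad \delta\pm(q/4+\pi/2)\ \ \text{(crossed arms)}.$$

Adding the cosines gives (6), up to a constant, with

$$s=\sin(q/4). \tag{9}$$

The gate has twelve junctions in the bridge and three $\pi$-junctions. The offsets $\pm\pi/2$ break the polarity symmetry identified in [4].

The force of the bridge on the control port is

$$\partial_qV=-\tfrac B2\cos z\,\cos\tfrac q4\,\sin\tfrac a2\sin\tfrac b2 .$$

It vanishes for every $q$ when the target is absent. It also vanishes for every target state when $q=\pm2\pi$. The control can therefore set the bridge, and the target can cross it, with neither disturbing the other except through the fluxon tails.

### A. Several controls and parameter values

Suppose that the target is to be inverted according to a Boolean function of $d$ controls. Let

$$F(s_1,\dots,s_d)=\sum_{S\subseteq\{1,\dots,d\}}F_S\prod_{i\in S}s_i$$

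be the multilinear polynomial that equals $-1$ at the vertices of $[-1,1]^d$ where inversion is required, and $+1$ at the others. Multilinearity gives $|F|\le1$ and $|\partial_iF|\le1$ on the cube. The three cases of interest are

$$F_{\rm NOT}=-1,\qquad F_{\rm CNOT}=s_1,\qquad F_{\rm Toffoli}=\tfrac12(1+s_1+s_2-s_1s_2).$$

Give each control its own port $q_i$ and $\pi$-junction $J_i$. Each arm keeps its central junction. For every $F_S\ne0$, the arm also receives $2^{|S|}$ junctions of energy $B|F_S|/2^{|S|+1}$. Their phases are $\delta+\sum_{i\in S}\pm(q_i/4-\pi/2)$, with all choices of signs. An extra offset $\pi$ is added in the straight arms if $F_S<0$, and in the crossed arms if $F_S>0$. The sum of the cosines is (6) with

$$s=F\big(\sin\tfrac{q_1}4,\dots,\sin\tfrac{q_d}4\big).$$

Let all interface junctions have one plasma frequency $\omega_p>\kappa$, so that $M_k=E_k/\omega_p^2$. The cross terms in the kinetic energy cancel in the sum over signs and arms. The port capacitances are

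$$m_0=\frac{\tfrac12\big(A+B\sum_S|F_S|\big)+J_0}{\omega_p^2},\qquad m_i=\frac{\tfrac B8\sum_{S\ni i}|F_S|+J_i}{\omega_p^2}.$$

We impose $J_0=\kappa^2m_0$ and $J_i=\kappa^2m_i$, which gives

$$J_0=\frac{\kappa^2}{\omega_p^2-\kappa^2}\,\frac{A+B\sum_S|F_S|}{2},\qquad J_i=\frac{\kappa^2}{\omega_p^2-\kappa^2}\,\frac B8\sum_{S\ni i}|F_S|. \tag{10}$$

For stability we also require

$$J_0<1/\gamma,\qquad J_i<1/\gamma. \tag{11}$$

For any $v$ and $\ell$, this holds once $\omega_p$ is large enough.

As an example take $v=0.6$, $\gamma\ell=\ln3$ and $\omega_p=2$. Then $A=25/8$, $B=15/8$ and $1/\gamma=0.8$. The CNOT has $J_0=9/22$ and $J_1=27/704$. The Toffoli gate has $J_0=9/16$ and $J_1=J_2=27/704$. Both satisfy (11). In terms of the cell critical current $I_c$ of an LJJ with three cells per $\lambda_J$, as in [4], the four junction sizes of the CNOT are about $4.7$, $1.4$, $1.2$ and $0.12\,I_c$.

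### B. Effect of the fluxon tails

Let each control field be $\sigma_iK$, with its own offset $\xi$. Let the target field be that of Proposition 1 with $s=F(\sigma_1,\dots,\sigma_d)$. These fields solve the equations inside the LJJs. They fail at the ports by the residuals (7) and

$$\rho_i=m_i\ddot q_i-J_i\sin q_i+\partial_{q_i}V .$$

Let $t_0$ be the time at which the target trajectory $X(t)$ reaches the middle of the gap.

**Lemma 2.** *Suppose that every control passes its first tap at a time $t_1\le t_0-T$ and its second tap at a time $t_2\ge t_0+T$. Then all residuals are bounded by $Ce^{-\kappa T}$ for all real $t$, with $C$ independent of $T$.*

*Proof.* At the taps of control $i$ we have $y_{1,2}=\kappa(t_{1,2}-t)$. Write $K_{1,2}$ for the corresponding values of $K$. Then $q_i=\sigma_i(2\pi-4\theta_i)$, where

$$0\le\theta_i=\arctan e^{y_1}+\arctan e^{-y_2}\le2e^{-\kappa T}e^{\kappa|t-t_0|}.$$

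Hence $\sin(q_i/4)=\sigma_i\cos\theta_i$ and $\cos(q_i/4)=\sin\theta_i$. It follows that

$$|s-F(\sigma_1,\dots,\sigma_d)|\le\sum_i\theta_i,\qquad|\partial_{q_i}s|\le\theta_i/4 .$$

By Proposition 1, only the error in $s$ contributes to $\rho_a$ and $\rho_b$. These contributions, and the term $\partial_{q_i}V$, each contain a factor $\sin(a/2)$ or $\sin(b/2)$. Both factors are bounded by $2e^{\gamma\ell/2}e^{-\kappa|t-t_0|}$, so the products are $O(e^{-\kappa T})$. Also $\rho_z=0$.

The remaining part of $\rho_i$ is

$$\sigma_iJ_i\big[\sin K_1-\sin K_2-\sin(K_1-K_2)\big]=-4\sigma_iJ_i\sin\tfrac{K_1}2\sin\tfrac{K_2}2\sin\tfrac{K_1-K_2}2 .$$

Its modulus is at most $4J_i\operatorname{sech}y_1\operatorname{sech}y_2\le16J_ie^{-2\kappa T}$. $\square$

## IV. A ballistic CNOT gate and its cascades

Consider any sequence of $n$ gates of the above kind. A single CNOT is the case $n=1$. Each bit line is a real axis with one gap for every gate of which it is the target. We call the gap edges and the taps *contacts*.

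Line $i$ carries one fluxon, with nominal trajectory $X_i(t)=vt+\xi_i$. We say that the layout has *margin $T$* on $[0,t_f]$ if the following conditions hold.

1. Every gate satisfies the hypothesis of Lemma 2.
2. Contacts on one line are at least $vT$ apart, except for the two edges of a gap. No contact lies between the two taps of a pair.
3. Each $X_i(0)$ lies at least $vT$ before the first contact on its line, and each $X_i(t_f)$ lies at least $vT$ beyond the last.

We allow an *imperfection* $\varepsilon\ge0$. This means that the junction energies, capacitances, offsets and transformer ratios are within $\varepsilon$ of their nominal values, and that $\|\Lambda\|,\|\Gamma\|\le\varepsilon$.

The intended motion $\bar\phi$ equals $\sigma K$ on each LJJ segment, where $\sigma$ is the correct logical value on that segment. Let $\bar p$ be its port phases, with all $z=0$. Let $G$ have the entries $\bar\phi_x(x_a)$ at the ports $a$, $-\bar\phi_x(x_b)$ at the ports $b$, and zero elsewhere. Define

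$$\psi_0=N\bar p+f,\qquad I_0=M\ddot\psi_0+E\sin\psi_0,\qquad\rho=G+\Gamma\bar p+N^TI_0 .$$

For the nominal circuit, $\rho$ is the residual of Lemma 2. Since $\bar p$ and its derivatives are bounded, in general $\rho=O(e^{-\kappa T}+\varepsilon)$. The matrix $N$ has full column rank, so we may put

$$\bar I=I_0-N(N^TN)^{-1}\rho,\qquad\bar\psi=\psi_0-\Lambda\bar I .$$

Then $(\bar\phi,\bar\psi,\bar I)$ satisfies (3) and the second equation of (4) exactly. The time derivatives of $\bar I$ are bounded, so the first equation of (4) has the defect

$$r=M\ddot{\bar\psi}+E\sin\bar\psi-\bar I,\qquad\sup_t|r|\le C(e^{-\kappa T}+\varepsilon). \tag{12}$$

For a true solution, write $\eta=\phi-\bar\phi$, $e=\psi-\bar\psi$ and $j=I-\bar I$. Its distance from the intended motion is measured by

$$D^2=\int(\eta_t^2+\eta_x^2+\eta^2)\,dx+|\dot e|^2+|e|^2+j^T\Lambda j. \tag{13}$$

In the nominal circuit, starting with fluxons on the first segments and all other segments at rest gives $D(0)=O(e^{-\kappa T})$. A launch-velocity error of size $\varepsilon$ adds $O(\varepsilon)$.

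Finally, let $P_i^{\rm in}$ be the field momentum before the first contact of line $i$ at $t=0$. Let $P_i^{\rm out}$ be the field momentum beyond its last contact at $t=t_f$. The fluxon energy lost in the circuit is

$$E_{\rm loss}=\sum_i\big[E_{\rm fl}(P_i^{\rm in})-E_{\rm fl}(P_i^{\rm out})\big].$$

**Theorem 3.** *Fix $v$, $\ell$, $\omega_p$ and a sequence of gates whose nominal parameters obey (8), (10) and (11). For every $\mu>0$ there is a constant $C$ such that the following holds for all input bits and all layouts with margin $T$. If*

$$\Delta=Ce^{\mu t_f}\big(e^{-\kappa T}+\varepsilon+D(0)\big)\le1,$$

*then*

$$D(t)\le\Delta\quad(0\le t\le t_f),\qquad|E_{\rm loss}|\le\Delta^2. \tag{14}$$

The first bound says that each output is a fluxon with the correct polarity, and with the intended position and velocity, up to a field of norm $\Delta$.

*Proof.* The first bound is proved in the Appendix. We deduce the second from energy conservation, enlarging $C$ at the end.

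*Interface energy.* As $t\to\mp\infty$, the intended interface motion tends to static states $(p^*,\psi^*,I^*)$. Initially $p^*=0$. Finally $a,b\in\{\pm2\pi\}$ and $z=q_i=0$ at every gate. The two states have the same currents, and their junction phases differ by multiples of $2\pi$. They therefore have the same energy $\mathcal E_I^*$. Both satisfy

$$\Gamma p^*=0,\qquad N^TI^*=0,\qquad E\sin\psi^*=I^*+O(\Delta).$$

At $t=0$ and $t=t_f$, the true interface state is within $O(\Delta)$ of the corresponding static state. Expanding (5) and using (4) gives

$$\begin{aligned}\mathcal E_I-\mathcal E_I^*&=I^*\cdot\big[\psi-\psi^*+\Lambda(I-I^*)\big]+O(\Delta^2)\\&=I^*\cdot N(p-p^*)+O(\Delta^2)=O(\Delta^2).\end{aligned}$$

*LJJ energy.* At these two times each fluxon lies on a half-line outside all contacts. The other parts of the LJJs are within $O(\Delta)$ of a vacuum and hold energy $O(\Delta^2)$. On a half-line that carries a fluxon, completing squares shows that the energy $\mathcal E$ and momentum $P$ obey

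$$\mathcal E-vP=\tfrac12\int\Big[(\phi_t+v\phi_x)^2+\big(\phi_x/\gamma+2\sin\tfrac\phi2\big)^2\Big]dx+\frac4\gamma\Big[\cos\tfrac\phi2\Big]_{\rm left}^{\rm right}.$$

Both squares vanish on $\bar\phi$. The last term is $8/\gamma+O(\Delta^2)$. Hence $\mathcal E=vP+8/\gamma+O(\Delta^2)$.

Since $P=8\gamma v+O(\Delta)$, Taylor expansion also gives $E_{\rm fl}(P)=vP+8/\gamma+O(\Delta^2)$.

The total energy is therefore $\mathcal E_I^*+\sum_iE_{\rm fl}(P_i)+O(\Delta^2)$ at both times. It is conserved, so $E_{\rm loss}=O(\Delta^2)$. $\square$

**Corollary 4.** *Fix a circuit of $n$ NOT, CNOT and Toffoli gates, and fix $\kappa'<\kappa$. For all large $T$ it has an unpowered nominal realization, with junction parameters independent of $T$, that accepts arbitrary relative input delays up to $T$. The outputs are correct for every input, and*

$$|E_{\rm loss}|\le Ce^{-2\kappa'T}. \tag{15}$$

*Sufficiently small imperfections and launch errors, of size $\varepsilon$, add at most $C_T\,\varepsilon^2$ to this bound.*

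*Proof.* Center the gap of gate $g$ at $x=6gvT$, and place its taps at $x=(6g\pm2)vT$. Any starting positions $\xi_i\in[0,vT]$ then give margin $T$, with $t_f=(6n+4)T$. Apply Theorem 3 with $\mu=(\kappa-\kappa')/(6n+4)$. $\square$

The Toffoli gate is universal when constant ancilla bits are available [16]. Every Boolean function can therefore be computed in RFL with no clock or booster, at any prescribed efficiency below unity.

Increasing $T$ only lengthens the LJJs, and it widens the timing tolerance while reducing the loss. At $v=0.6$, each additional Josephson period of margin increases the limiting exponent $2\kappa T$ by $3\pi$.

## V. Conclusion

A junction bridge satisfying (8) is an exact ID or NOT gate for fluxons. A tapped LJJ switches it between these operations with exponentially small back-action. This gives fully ballistic CNOT and Toffoli gates, in which the storage, damping and clocking of the composite CNOT are absent. The remaining loss can be made arbitrarily small at any fixed logical depth.

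The result has limits. The constants in (14) and (15) have not been evaluated, so we quote no efficiency for a particular length and no percentage margins. The theorem treats one input word up to its exit time, and it omits intrinsic damping and LJJ discreteness. High efficiency also requires transformers with large self-inductance and small leakage. Circuit simulation is the natural way to quantify these requirements.

## Appendix: Growth of perturbations

We prove the first bound in (14). A direct Gronwall estimate grows too fast to be offset by $e^{-\kappa T}$. We use it only while a fluxon is near a contact, and show that the growth rate at all other times can be made as small as desired.

We may assume $\mu\le1$. Until the last step, the constants $c,C>0$ do not depend on $\mu$, $T$ or the cutoff length $R$ introduced below. The symbols $p,a,b,z,q_i$ now denote deviations from the intended motion.

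### A. Estimate valid at all times

Subtracting the equations for the intended motion from (4) gives

$$M\ddot e+E\big[\sin(\bar\psi+e)-\sin\bar\psi\big]=j-r,\qquad e+\Lambda j=Np. \tag{16}$$

In particular, $|\Lambda j|\le\sqrt\varepsilon\,D$ and $|p|\le CD$. Test the difference of the equations (3) with $\zeta=\eta_t$, and use (16). The result is

$$\begin{aligned}&\frac d{dt}\Big[\int(\eta_t^2+\eta_x^2)\,dx+\dot e^TM\dot e+j^T\Lambda j+p^T\Gamma p\Big]\\&\quad=-2\int\big[\sin(\bar\phi+\eta)-\sin\bar\phi\big]\eta_t\,dx-2\dot e\cdot\big(E[\sin(\bar\psi+e)-\sin\bar\psi]+r\big).\end{aligned} \tag{17}$$

Add $\int\eta^2dx+|e|^2$ to the bracket on the left. The sum is a squared norm $\tilde D^2$ equivalent to $D^2$, and (17) yields

$$\frac{d\tilde D}{dt}\le C(\tilde D+|r|). \tag{18}$$

### B. A positive functional away from the contacts

Fix $R>\max(1,\ell)$. Call a time *far* if every $X_i(t)$ is at least $R$ from all contacts on its line. Put $\nu=R^{-1}+\sqrt\varepsilon$.

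On each line choose smooth nonnegative functions $\chi,\tilde\chi$ of $(x-X_i)/R$ with $\chi^2+\tilde\chi^2=1$. We require $\chi=1$ for $|x-X_i|\le R/2$ and $\chi=0$ for $|x-X_i|\ge R$. With $H=\operatorname{diag}(E_k\cos\bar\psi_k)$, define

$$\begin{aligned}W={}&\int\big[\eta_t^2+\eta_x^2+2v\chi\eta_t\eta_x+(\cos\bar\phi+\mu^2)\eta^2\big]dx\\&+\dot e^TM\dot e+e^THe+j^T\Lambda j+p^T\Gamma p .\end{aligned}$$

Clearly $W\le CD^2$. We now bound $W$ from below at far times.

At such times each gate is within $O(e^{-\gamma R})$ of a point with $z=0$, $u,w\in2\pi\mathbb Z$ and $q_i\in2\pi\mathbb Z$, in terms of the intended motion. At that point the Hessian of (6) is the quadratic form

$$(A+Bs)(z^2+u^2)+(A-Bs)(z^2+w^2)\ge2Az^2,$$

because $A>B$ and $|s|\le1$. There are no terms in $q_i$, since $V$ and its gradient vanish there for all $q_i$. Including the $\pi$-junctions and using (16), we get

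$$e^THe\ge\sum_{\rm gates}\Big[2Az^2-J_0(a^2+b^2)-\sum_iJ_iq_i^2\Big]-C\nu D^2 .$$

Completing the square in $\eta_t$ now gives

$$W\ge\int\big[(\eta_t+v\chi\eta_x)^2+\mu^2\eta^2\big]dx+Q[\eta]+\sum_{\rm gates}2Az^2+\dot e^TM\dot e+j^T\Lambda j-C\nu D^2, \tag{19}$$

where

$$Q[\eta]=\int\big(\gamma^{-2}\eta_x^2+\eta^2\cos\bar\phi\big)dx-\sum_{\rm gates}\Big[J_0(a^2+b^2)+\sum_iJ_iq_i^2\Big].$$

We claim two lower bounds:

$$Q[\eta]\ge-C\nu D^2,\qquad Q[\eta]\ge\frac1{2\gamma^2}\int\eta_x^2\,dx-C\int\eta^2dx. \tag{20}$$

The second follows from the trace inequality $\eta(x_0)^2\le\alpha\int\eta_x^2+C_\alpha\int\eta^2$, applied near each contact with small $\alpha$.

For the first, differentiating $\chi^2+\tilde\chi^2=1$ shows that

$$Q[\eta]=Q[\chi\eta]+Q[\tilde\chi\eta]+O(R^{-2})D^2 .$$

The function $h=\chi\eta$ vanishes at all contacts, and $\cos\bar\phi=1-2\operatorname{sech}^2y$. Integration by parts gives

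$$Q[h]=\int(h_x/\gamma+h\tanh y)^2dx\ge0 .$$

On the support of $h=\tilde\chi\eta$ we have $\cos\bar\phi\ge1-C\nu$. On an interval of length $L$ with endpoint $x_0$, the minimizer is a hyperbolic cosine, so

$$\int(\gamma^{-2}h_x^2+h^2)\,dx\ge\gamma^{-1}\tanh(\gamma L)\,h(x_0)^2 .$$

By layout condition 2 we can assign disjoint intervals of length $vT/2$ to the contacts, one to each gap edge and two to each tap. We also have $q_i^2\le2h(x_1)^2+2h(x_2)^2$. By (11), these intervals dominate all the negative port terms once $T$ is large. Thus $Q[\tilde\chi\eta]\ge-C\nu D^2$, which proves (20).

Take a convex combination of the two bounds in (20), with weight $c\mu^2$ on the second. This gives

$$Q[\eta]+\mu^2\int\eta^2dx\ge c\mu^2\int(\eta_x^2+\eta^2)\,dx-C\nu D^2 .$$

The trace inequality and (16) control $|e|^2$ by $\int(\eta_x^2+\eta^2)$, $\sum z^2$ and $j^T\Lambda j$. For $\nu\le c\mu^2$, (19) therefore implies

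$$W\ge c\mu^2D^2,\qquad W\ge\int\big[(\eta_t+v\chi\eta_x)^2+\mu^2\eta^2\big]dx-C\nu D^2. \tag{21}$$

### C. Slow growth and completion of the proof

Differentiate $W$ at far times. We use (17), the field equation on the support of $\chi$, and the identities $\chi_t=-v\chi_x$ and $(\cos\bar\phi)_t=-v(\cos\bar\phi)_x$. Since $\|\eta\|_\infty\le CD$, the nonlinear remainders are $O(D^3)$. We obtain

$$\begin{aligned}\dot W={}&\int\Big[-v(1-\chi)(\cos\bar\phi)_x\,\eta^2+v\chi_x\big((\cos\bar\phi+\mu^2)\eta^2-\eta_t^2-\eta_x^2-2v\eta_t\eta_x\big)\Big]dx\\&+2\mu^2\int\eta\,(\eta_t+v\chi\eta_x)\,dx+e^T\dot He+O(D^3+D|r|).\end{aligned}$$

The coefficients $(1-\chi)(\cos\bar\phi)_x$, $\chi_x$ and $\dot H$ are all $O(\nu)$. The term containing $2\mu^2$ is at most $\mu\int[(\eta_t+v\chi\eta_x)^2+\mu^2\eta^2]\,dx$. By (21),

$$\dot W\le\mu W+C(\nu+D)D^2+CD|r| .$$

Choose $R$ to be a sufficiently large multiple of $\mu^{-3}$. As long as $\sqrt\varepsilon+D\le c\mu^3$, the middle term is at most $\mu W$, and so

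$$\frac d{dt}\sqrt W\le\mu\sqrt W+C\mu^{-1}|r|. \tag{22}$$

Let $n_c$ be the number of contacts. The times that are not far are covered by $n_c$ intervals, each of length $2R/v$. On these, (18) costs a total factor $e^{Cn_cR}$. The far times form at most $n_c+1$ intervals. On each of them we use (22), paying a factor $C/\mu$ to pass between $D$ and $\sqrt W$. None of these factors depends on $T$ or $t_f$. Hence

$$D(t)\le C_\mu e^{\mu t}\big(D(0)+t\sup|r|\big).$$

Apply this with $\mu/2$ in place of $\mu$, absorb the factor $t$ into the exponential, and insert (12). We find

$$D(t)\le C'_\mu e^{\mu t}\big(D(0)+e^{-\kappa T}+\varepsilon\big).$$

Finally, take the constant in Theorem 3 sufficiently large compared with $C'_\mu$. The hypothesis $\Delta\le1$ then ensures that $T$ is large and $\varepsilon$ is small. It also keeps the last bound strictly below the threshold on $D$ needed for (22). By continuity the threshold is never reached, and $D(t)\le\Delta$ throughout $[0,t_f]$. $\square$
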